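\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dimM}{\overline{\dim}_{\mathcal M}}

\begin{document}

\title{A two-scale proof of the fractal regular value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Eswarathasan, Iosevich and Taylor: if
$E\subset\R^d$ is Ahlfors-David regular of dimension $\alpha>d-s$, and the
generalized Radon transform defined by $\phi:\R^d\times\R^d\to\R^m$ gains $s$
derivatives on $L^2$, then $\{(x,y)\in E\times E:\phi(x,y)=t\}$ has upper
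Minkowski dimension at most $2\alpha-m$. Positivity of the kernel and one
application of Plancherel's theorem bound the density of approximate solutions
at scale $\delta$ by the density at scale $\delta^\theta$, for a fixed
$\theta<1$. The theorem follows by iteration. We use no Littlewood-Paley
decomposition, oscillatory integrals, interpolation or Fourier integral
operators.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth manifold, imposing $m$ independent equations lowers the dimension
by $m$. This is the regular value theorem. Eswarathasan, Iosevich and Taylor
\cite{EIT} showed that the corresponding upper bound survives when the manifold
is replaced by $E\times E$, where $E\subset\R^d$ is a regular fractal of large
enough dimension. Our purpose is to give a simpler proof of their result.

The background is Falconer's work \cite{F} on distance sets. Following his
approach, the authors of \cite{EIT} deduce their theorem from the estimate
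\begin{equation}\label{falconer}
\mu\times\mu\,\{(x,y):|\phi(x,y)-t|\le\delta\}\lesssim\delta^m,
\end{equation}
where $\mu$ is the natural measure on $E$. They split both copies of $\mu$ into
Littlewood-Paley pieces. Pieces of comparable frequency are handled by an
assumed Sobolev bound for an averaging operator. The remaining pairs, which
take most of the work, are handled by writing the operator as an oscillatory
integral and integrating by parts.

Shorter arguments are known under stronger hypotheses. For $\phi(x,y)=|x-y|$
the operator is a convolution, so different frequencies do not interact; see
D.~Oberlin and R.~Oberlin \cite{OO}, and Ou and Taylor \cite{OT} for extensions
to chains. Greenleaf, Iosevich and Taylor \cite{GIT} obtain \eqref{falconer} by
Sobolev duality. They assume smoothing on Sobolev spaces of all orders, as does
the recent paper \cite{GPPP}, and they apply it at the negative order to which
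$\mu$ belongs. The theorem of \cite{EIT} assumes smoothing on $L^2$ only, so
that route needs a further argument to pass from one order to another.

We avoid this issue altogether. We split one copy of the measure, once, into a
high and a low frequency part. The high part is controlled directly by the
$L^2$ hypothesis. In the low part we take absolute values, and find the
original quantity at a much coarser scale. This gives \eqref{falconer} up to a
factor $\delta^{-\epsilon}$, which Minkowski dimension does not detect.

Such a splitting is the high-low method of incidence geometry, and we take the
idea from Guth, Solomon and Wang \cite[Proposition 2.1]{GSW}. The comparison of
normalized incidence counts at two scales appears, for points and lines, in
Cohen, Pohoata and Zakharov \cite{CPZ}. The acceptance of a small loss, and the
elementary $L^2$ bound \eqref{L2} below, are as in \cite{OO}. What we add is
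the observation that this method proves the theorem of \cite{EIT} in full
generality.

\subsection{Generalized Radon transforms}

Let $\phi=(\phi_1,\dots,\phi_m):\R^d\times\R^d\to\R^m$ be smooth, fix
$t\in\R^m$, and put
$$Z=\{(x,y):\phi(x,y)=t\}.$$
As in \cite{EIT}, we make the standing assumption that
\begin{equation}\label{rank}
\operatorname{rank}D_x\phi=\operatorname{rank}D_y\phi=m\quad\text{on }Z.
\end{equation}
For $f\in C_c^\infty(\R^d)$, the generalized Radon transform of $f$ is
\begin{equation}\label{operator}
Tf(x)=\int f(y)\,\psi(x,y)\,d\sigma_x(y),
\end{equation}
where $\sigma_x$ is surface measure on $\{y:\phi(x,y)=t\}$ and $\psi\ge0$ is a
smooth cut-off. The cut-off is understood to be positive on the set $S$ in
\eqref{S}, since $T$ carries no information about regions where $\psi$
vanishes. This convention is implicit in \cite{EIT}; see also Remark
\ref{twosets}. We write
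$\|u\|_{L^2_s}^2=\int(1+|\xi|^2)^s|\widehat u(\xi)|^2\,d\xi$.

\subsection{Main results}

Let $B_\delta(x)$ denote an open ball. A compact set $E\subset\R^d$ is
Ahlfors-David regular of dimension $\alpha$ if it supports a Borel measure $\mu$
with
\begin{equation}\label{AD}
C^{-1}\delta^\alpha\le\mu(B_\delta(x))\le C\delta^\alpha
\qquad(x\in E,\ 0<\delta\le1).
\end{equation}
Then $\mu$ is finite and $\alpha$ is the Hausdorff dimension of $E$. By
doubling the radius, the upper bound holds for every $x\in\R^d$ with a larger
constant. The set to be estimated is
\begin{equation}\label{S}
S=\{(x,y)\in E\times E:\phi(x,y)=t\}.
\end{equation}

\begin{theorem}[Eswarathasan, Iosevich and Taylor]\label{main}
Let $d\ge2$, and let $E\subset\R^d$ be a compact Ahlfors-David regular set of
dimension $\alpha$. Suppose that, for some $s>0$,
\begin{equation}\label{sobolev}
\|Tf\|_{L^2_s}\lesssim\|f\|_2\qquad(f\in C_c^\infty(\R^d)).
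\end{equation}
If $\alpha>d-s$, then the upper Minkowski dimension of $S$ satisfies
\begin{equation}\label{conclusion}
\dimM(S)\le2\alpha-m.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{EIT} the bound \eqref{sobolev} is assumed uniformly for
$t$ in a product of intervals, and \eqref{conclusion} is obtained for each such
$t$. Theorem \ref{main} contains that statement, since it requires the bound
only at the level under consideration.
\end{remark}

We recover the two examples of \cite{EIT} in which the gain $s$ is explicit.

\begin{corollary}\label{phongstein}
Let $m=1$, and assume the rotational curvature condition of Phong and Stein,
\begin{equation}\label{curvature}
\det\begin{pmatrix}0&\nabla_x\phi\\
-(\nabla_y\phi)^T&D_yD_x\phi\end{pmatrix}\ne0\quad\text{on }Z.
\end{equation}
Then \eqref{conclusion} holds for every compact Ahlfors-David regular set of
dimension $\alpha>\frac{d+1}2$.
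\end{corollary}

\begin{corollary}\label{curves}
Let $\Gamma(u)=(u,\gamma_1(u),\dots,\gamma_{d-1}(u))$ be a smooth curve whose
first $d$ derivatives are everywhere linearly independent. Let $m=d-1$ and
$\phi_l(x,y)=x_{l+1}-y_{l+1}-\gamma_l(x_1-y_1)$. Then \eqref{conclusion} holds
for every compact Ahlfors-David regular set of dimension $\alpha>d-\frac1d$.
\end{corollary}

\subsection{Sharpness of results}

The value $2\alpha-m$ cannot be lowered in general. The strict inequality
$\alpha>d-s$, on the other hand, can be relaxed. The same proof gives
\eqref{conclusion} at the endpoint, and a weaker bound below it.

\begin{theorem}\label{below}
If the condition $\alpha>d-s$ in Theorem \ref{main} is replaced by
$\alpha\le d-s$, then
$$\dimM(S)\le2\alpha-m+(d-s-\alpha).$$
\end{theorem}

For the Euclidean distance the right side is $\alpha+\frac{d-1}2$, and this
case is due to Oberlin and Oberlin \cite[Theorem 1.2]{OO}.

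\subsection{Organization}

Section \ref{mainsection} contains the entire proof of Theorem \ref{main}. The
corollaries are deduced in Section \ref{corollarysection}. Section
\ref{finalsection} proves Theorem \ref{below} and describes the limits of the
method.

\section{Proof of the main result}\label{mainsection}

Give $\R^d\times\R^d$ the metric $\max(|x-x'|,|y-y'|)$, so that its balls are
products of balls. Let $Z^\delta$ be the open $\delta$-neighborhood of $Z$, and
define
$$M(\delta)=\delta^{-m}\,(\mu\times\mu)(Z^\delta).$$
All scales below are sufficiently small, and implicit constants do not depend
on them. We begin with the usual packing argument, as in \cite{EIT}.

\begin{lemma}\label{reduction}
If $M(\delta)\lesssim\delta^{-\beta}$, then $\dimM(S)\le2\alpha-m+\beta$.
\end{lemma}

To see this, take a maximal $2\delta$-separated subset of $S$, with $N$ points.
The balls of radius $2\delta$ about these points cover $S$. The balls of radius
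$\delta$ are disjoint, lie in $Z^\delta$, and by \eqref{AD} have
$\mu\times\mu$ measure $\gtrsim\delta^{2\alpha}$. Hence
$N\delta^{2\alpha}\lesssim\delta^mM(\delta)$, so
$N\lesssim\delta^{-(2\alpha-m+\beta)}$. \qed

\medskip

The heart of the matter is the following comparison of two scales.

\begin{proposition}\label{twoscale}
Assume \eqref{sobolev}. There is a constant $L$ such that, for all small
$0<\delta\le r$,
\begin{equation}\label{recursion}
M(\delta)\lesssim M(Lr)+r^s\delta^{\alpha-d}.
\end{equation}
\end{proposition}

Theorem \ref{main} follows at once. Since $\alpha>d-s$, there is
$\theta\in(0,1)$ with $\theta s\ge d-\alpha$. Taking $r=\delta^\theta$ gives
\begin{equation}\label{iterate}
M(\delta)\lesssim M(L\delta^\theta)+1.
\end{equation}
Thus any bound $M(\delta)\lesssim\delta^{-\beta}$ with $\beta>0$ improves
itself to $M(\delta)\lesssim\delta^{-\theta\beta}$. The bound with $\beta=m$ is
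trivial, so it holds with $\beta=\theta^nm$ for each $n$. Apply Lemma
\ref{reduction} and let $n\to\infty$.

\medskip

To prove the proposition, let $d\lambda=\psi(x,y)\,d\sigma_x(y)\,dx$ be the
kernel of $T$. It is a positive measure on $Z$, and
$$\langle Tf,g\rangle=\int g(x)f(y)\,d\lambda(x,y)$$
for real $f,g\in C_c^\infty(\R^d)$. Write $\mu_a(x)=a^{-d}\mu(B_a(x))$. The
only geometry we need is the following consequence of the implicit function
theorem.

\begin{lemma}\label{geometry}
For small $0<b\le a$ and small $\delta>0$,
\begin{equation}\label{pairing}
\int\mu_a(x)\mu_b(y)\,d\lambda\lesssim M(a)
\qquad\text{and}\qquad
\int\mu_{2\delta}(x)\mu_{2\delta}(y)\,d\lambda\gtrsim M(\delta).
\end{equation}
\end{lemma}

Indeed, by Fubini's theorem,
$$\int\mu_a(x)\mu_b(y)\,d\lambda
=(ab)^{-d}\iint\lambda\big(B_a(x)\times B_b(y)\big)\,d\mu(x)\,d\mu(y),$$
and the integrand on the right vanishes outside $Z^a$. So it suffices to show
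that, for $(x,y)\in E\times E$,
\begin{align}
\lambda\big(B_a(x)\times B_b(y)\big)&\lesssim a^{d-m}b^d,\label{upper}\\
\lambda\big(B_{2\delta}(x)\times B_{2\delta}(y)\big)&\gtrsim\delta^{2d-m}
\quad\text{if }(x,y)\in Z^\delta.\label{lower}
\end{align}

Since $D_y\phi$ has rank $m$, the variable $x$ and $d-m$ of the coordinates of
$y$ form local coordinates on $Z$. The measure $d\sigma_x\,dx$ has a smooth
positive density in these coordinates, and therefore in any others. Since
$D_x\phi$ has rank $m$, we may use instead $(x',y)$, where $x'$ consists of
$d-m$ of the coordinates of $x$. As $\psi>0$ on the compact set $S$, we can
thus cover $S$ by finitely many open boxes, in each of which $Z$ is a Lipschitz
graph over the variables $(x',y)$ and
$$d\lambda\approx dx'\,dy.$$
By compactness, every small enough ball that is centered in $E\times E$ and
meets $Z$ lies in one of these boxes.

The projection of $B_a(x)\times B_b(y)$ to the variables $(x',y)$ has volume
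$\approx a^{d-m}b^d$, which gives \eqref{upper}. The set in \eqref{lower}
contains a ball of radius $\delta$ centered on $Z$. It therefore contains the
part of the graph above a ball of radius $\approx\delta$ in $\R^{2d-m}$, which
gives \eqref{lower}. \qed

\medskip

We return to Proposition \ref{twoscale}. Fix a non-negative
$\rho\in C_c^\infty(B_3(0))$ with $\int\rho=1$ and $\rho\gtrsim1$ on $B_2(0)$.
Fix an integer $k\ge s$ and define $\eta$ by
$1-\widehat\eta=(1-\widehat\rho\,)^k$. Then $\eta$ is a linear combination of
the first $k$ convolution powers of $\rho$, so $\eta\in C_c^\infty(B_{3k}(0))$.
Moreover,
\begin{equation}\label{symbol}
|1-\widehat\eta(\xi)|\lesssim\min(1,|\xi|)^k\le|\xi|^s.
\end{equation}
With $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$ and
$\eta_r=r^{-d}\eta(\cdot/r)$, set
$$f=\rho_\delta*\mu,\qquad g=\eta_r*f,\qquad L=3k+3.$$
The function $\eta_r*\rho_\delta$ is $O(r^{-d})$ and is supported in
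$B_{Lr}(0)$. Hence, pointwise,
$$\mu_{2\delta}\lesssim f\lesssim\mu_{3\delta},\qquad|g|\lesssim\mu_{Lr},$$
and Lemma \ref{geometry} gives
\begin{equation}\label{low}
M(\delta)\lesssim\langle Tf,f\rangle,\qquad
|\langle Tf,g\rangle|\lesssim M(Lr).
\end{equation}
It remains to compare these two inner products. By Plancherel's theorem,
\eqref{symbol}, the Cauchy-Schwarz inequality and \eqref{sobolev},
\begin{equation}\label{high}
|\langle Tf,f-g\rangle|
\lesssim r^s\int|\xi|^s\,|\widehat{Tf}(\xi)|\,|\widehat f(\xi)|\,d\xi
\lesssim r^s\|f\|_2^2.
\end{equation}
Finally, by the upper bound in \eqref{AD},
\begin{equation}\label{L2}
\|f\|_2^2\le\|f\|_1\|f\|_\infty\lesssim\delta^{\alpha-d}.
\end{equation}
Together, \eqref{low}, \eqref{high} and \eqref{L2} give \eqref{recursion}. This
proves Proposition \ref{twoscale}, and with it Theorem \ref{main}. \qed

\begin{remark}\label{twosets}
The two factors need not carry the same measure. Given measures $\mu^1,\mu^2$
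with exponents $\alpha_1,\alpha_2$, put $f_i=\rho_\delta*\mu^i$ and argue with
$\langle Tf_2,f_1\rangle$. This gives \eqref{recursion} with
$\alpha=(\alpha_1+\alpha_2)/2$, and so Theorem \ref{main} holds for
$E_1\times E_2$ with this value of $\alpha$. Since the proposition uses only
the upper bound in \eqref{AD}, we may also restrict the measures to two small
balls on whose product $\psi$ has one sign and stays away from zero. For an
arbitrary smooth real cut-off, the dimension bound therefore holds for every
compact subset of $S\cap\{\psi\ne0\}$.
\end{remark}

\section{Proof of the corollaries}\label{corollarysection}

In both cases we have only to verify \eqref{rank} and \eqref{sobolev}. The
smoothing estimates quoted here are classical, and play no part in the proof of
Theorem \ref{main}.

For Corollary \ref{phongstein}, condition \eqref{curvature} forces
$\nabla_x\phi\ne0$ and $\nabla_y\phi\ne0$ on $Z$, which is \eqref{rank}. Under
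\eqref{curvature}, the operator \eqref{operator} is bounded from $L^2$ to
$L^2_{(d-1)/2}$ for every $\psi\in C_c^\infty$; see \cite{PS,So}. Choose
$\psi\ge0$ equal to $1$ on $E\times E$, and apply Theorem \ref{main} with
$s=\frac{d-1}2$.

For Corollary \ref{curves}, condition \eqref{rank} is seen by differentiating
in the last $d-1$ coordinates. Take $\psi(x,y)=\chi(x_1-y_1)$, with a
non-negative $\chi\in C_c^\infty(\R)$ chosen so that $\psi=1$ on $E\times E$.
Then $T$ is convolution with a smooth, compactly supported density on a
translate of $\Gamma$. The Fourier transform of such a measure is
$O((1+|\xi|)^{-1/d})$, by van der Corput's lemma \cite[Chapter VIII]{St}. Hence
\eqref{sobolev} holds with $s=\frac1d$.

\section{Sharpness of results}\label{finalsection}

\subsection{Proof of Theorem \ref{below}}

Proposition \ref{twoscale} did not use the condition $\alpha>d-s$. Let
$\theta\in(0,1)$ be arbitrary, and put $\kappa=d-\alpha-\theta s$, which is now
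positive. Taking $r=\delta^\theta$ in \eqref{recursion} gives
$$M(\delta)\lesssim M(L\delta^\theta)+\delta^{-\kappa}.$$
An admissible exponent $\beta$ in Lemma \ref{reduction} can therefore be
replaced by $\max(\theta\beta,\kappa)$. Starting from $\beta=m$, we reach
$\kappa$ in finitely many steps. Hence $\dimM(S)\le2\alpha-m+\kappa$, and we
let $\theta\to1$. \qed

\subsection{Sharpness of the method}

An example from \cite{OO} shows that equality can hold in \eqref{conclusion}.
Take $\phi(x,y)=|x-y|^2$, $t=1$ and $E=F\times[0,2]$, where
$F\subset\R^{d-1}$ is Ahlfors-David regular of dimension $\alpha-1$ and has
diameter less than $1$. Deleting the last coordinate maps $S$ onto a set
containing $F\times[0,1]\times F$. Hence $\dimM(S)\ge2\alpha-1$.

The simplification has a cost in the measure estimate, although not in the
dimension bound. Iterating \eqref{iterate} leads from $\delta$ to a fixed scale
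in $O(\log\log(1/\delta))$ steps, each of which loses a constant factor. For
$\alpha>d-s$ we thus obtain
$$(\mu\times\mu)(Z^\delta)\lesssim\delta^m\big(\log(1/\delta)\big)^A$$
for some constant $A$. The estimate \eqref{falconer}, with no logarithm, is
used in \cite{EIT} for a separate result on the Lebesgue measure of generalized
distance sets. We have not reproved that result here.

\end{document}
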